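\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\yes}{\textup{\textsc{yes}}}
\newcommand{\no}{\textup{\textsc{no}}}

\title{Sublinear Metric Steiner Tree Below the $5/3$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many distance queries are needed to estimate the cost $\OPT$ of a minimum Steiner tree in an $n$-point metric. The published subquadratic algorithms achieve a ratio only slightly below $2$, and every fixed ratio below $5/3$ is known to require $\Omega(n^2)$ queries.

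We show that this barrier disappears once an additive error of a few edges is allowed. Let $D$ be the diameter of the terminal set. For every $\eps>0$ and every $M\le n^{\gamma(\eps)}$, we compute an estimate between $\OPT$ and $(\ln4+\eps)\OPT+MD$ with $O_\eps(n^2/M)$ queries. The ratio matches the best published polynomial-time approximation with full access to the input, and $\Omega(n^2/M^2)$ queries are necessary.

We also describe the barrier itself when no additive error is allowed. For an absolute constant $c>0$ and all $\eta\ge n^{-c}$, the query complexity of ratio $5/3-\eta$ lies between $\Omega(\eta^7n^2)$ and $O(\eta n^2)$. In particular, ratio exactly $5/3$ is achievable with $O(n^{2-c})$ queries.
\end{abstract}

\section{Introduction}

In the \emph{metric Steiner tree} problem we are given a metric $w$ on a set $V$ of $n$ points and a set $T\subseteq V$ of $k$ \emph{terminals}. The goal is a lightest tree that contains $T$. It may also pass through other points, called \emph{Steiner points}. We write $\OPT$ for its weight and $D$ for the largest distance between two terminals. When the whole input is available, the best published polynomial-time ratio is $\ln4+\eps\approx1.39$~\cite{BGRS13}.

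In the \emph{distance-oracle} model, $V$ and $T$ are known, each distance costs one query, and the task is to estimate $\OPT$. The spanning tree estimator of Czumaj and Sohler~\cite{CS09} gives ratio $2+\eps$ with $\widetilde O(k)$ queries. Chen, Khanna and Tan~\cite{CKT23} obtained ratio $2-\eta_0$, for a very small constant $\eta_0$, with $\widetilde O(n^{13/7})$ queries, and proved a lower bound of $\widetilde\Omega(n^{6/5})$ for beating $2$. The upper bound was improved to $\widetilde O(n^{5/3})$ in~\cite{MRTV25}. Mahabadi, Tarnawski and Vakilian~\cite{MTV26} raised the lower bound to $\widetilde\Omega(n^{7/5})$ and asked how the exponent trades off against the ratio. Mahabadi, Roghani, Tarnawski and Vakilian~\cite{MRTV26} then showed that the exponent just below ratio $2$ is $3/2$. Related work in this model treats Steiner forest~\cite{MT26} and TSP~\cite{AB26}.

Much less is known about how good a subquadratic estimate can be. The distances incident to terminals determine $\OPT$ within a factor $5/3$~\cite{Zel93,Du95}, but there are $\Theta(n^2)$ of them when $k=\Theta(n)$. Below that ratio, \cite{CKT23} proved that $5/3-\eta$ requires $\Omega(n^2/4^{1/\eta})$ queries. Their instances hide a few short edges between Steiner points, and they suggest that such edges are of no use to a sublinear algorithm.

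\subsection{Our results}

We show that edges between Steiner points can be used, and that they take sublinear algorithms well below $5/3$. All algorithms are randomized and must succeed with probability at least $2/3$.

\begin{theorem}\label{thm:add}
For every $\eps>0$ there is a $\gamma>0$ such that, for every $1\le M\le n^\gamma$, an algorithm making $O_\eps(n^2/M)$ queries returns a number $\widehat C$ with
\[
 \OPT\ \le\ \widehat C\ \le\ (\ln4+\eps)\,\OPT+M\cdot D .
\]
Conversely, for every fixed $\alpha<5/3$ and $1\le M\le\sqrt n$, returning a number between $\OPT$ and $\alpha\,\OPT+MD$ requires $\Omega_\alpha(n^2/M^2)$ queries.
\end{theorem}

The additive term is the cost of $M$ edges between terminals, whereas the optimal tree has at least $k-1$ edges. So the quadratic barrier at $5/3$ is caused entirely by instances with $\OPT=O(D)$. For example, suppose all distances between terminals are within a known factor $\Phi$ of each other. Then $\OPT\ge kD/(2\Phi)$, and the purely multiplicative ratio $\ln4+\eps$ costs $O_\eps(n^2\Phi/k+n^{2-\gamma})$ queries.

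Our second theorem concerns arbitrary instances and allows no additive error.

\begin{theorem}\label{thm:mult}
There is an absolute constant $c>0$ such that the following holds whenever $n^{-c}\le\eta\le1/10$. Returning a number between $\OPT$ and $(5/3-\eta)\OPT$ can be done with $O(\eta n^2)$ queries, and it requires $\Omega(\eta^7n^2)$ queries. In particular, ratio $5/3$ is achievable with $O(n^{2-c})$ queries.
\end{theorem}

Thus a fixed ratio can be achieved with $o(n^2)$ queries if and only if it is at least $5/3$. The query exponent does not approach $2$ as the ratio decreases to $5/3$. It stays below $2-c$ and then jumps. The lower bound improves the dependence on $\eta$ in~\cite{CKT23} from exponential to polynomial.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Guarantee & Lower bound & Upper bound & Reference\\
\midrule
$2+\eps$ & $\widetilde\Omega(k)$ & $\widetilde O(k)$ & \cite{CS09}\\
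$2-\eta_0$ & $n^{3/2-o(1)}$ & $\widetilde O(n^{3/2})$ & \cite{MRTV26}\\
\midrule
$5/3$ & $n^{3/2-o(1)}$ & $O(nk)$ & \cite{CKT23,MRTV26}\\
\quad\textbf{this paper} & & $O(n^{2-c})$ & Theorem~\ref{thm:mult}\\
$5/3-\eta$ & $\Omega(n^2/4^{1/\eta})$ & $O(n^2)$ & \cite{CKT23}\\
\quad\textbf{this paper} & $\Omega(\eta^7n^2)$ & $O(\eta n^2)$ & Theorem~\ref{thm:mult}\\
$\ln4+\eps$, additive $MD$ \ (\textbf{this paper}) & $\Omega(n^2/M^2)$ & $O(n^2/M)$ & Theorem~\ref{thm:add}\\
\bottomrule
\end{tabular}
\caption{Query complexity of estimating $\OPT$. The new bounds are for $\eta\ge n^{-c}$, $M\le n^\gamma$, and fixed small $\eps$.}
\end{table}

These results have two limitations. The constants $c$ and $\gamma$ are very small, so we do not determine the exponent at ratio $5/3$, which may still be $3/2$. Also, our bounds concern queries only: the algorithms solve some explicitly known Steiner tree instances exactly, in exponential time.

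\subsection{Overview of the proof}

\paragraph{Bands.}
We cut the range of distances into bands $[a,b]$. Inside a band, terminals within distance $a$ are joined for free, and any terminal may connect to an artificial root at price $b$. The sum of the band optima is essentially an upper bound on $\OPT$, and for a good choice of cut points it exceeds $\OPT$ only slightly. At scale $a$ the terminals are represented by a net of $O(\OPT/a)$ points. The size of this net decides how we treat the band.

\paragraph{The top band.}
The top band has a small net, and we read all distances incident to it. This is the only place where we lose a factor $5/3$. The same band also costs at most $D$ per net point, which is the source of the additive term.

\paragraph{Coarse bands.}
Every other band has many net points, so we can afford to connect a random sample of $V$ to the root. Each net point then has a small \emph{ball} of points that are closer to it than the sample. We query all pairs inside each ball, including pairs of Steiner points. An edge of the optimal tree that we miss is close to the boundary of, or outside, the ball of every terminal below it, so those terminals have cheap connections to the root. Rerouting through these connections loses only a factor $4/3$.

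\paragraph{Fine bands.}
When the net has nearly $n$ points we cannot even read its incident distances. However, the random sample can now be so dense that the band reduces to a graph of degree $n^{O(\gamma)}$. We cover its terminals fractionally by rooted trees of constant size, and we estimate the value of this covering program by local computation. The value is within a factor $\ln4$ of the band optimum by the integrality gap theorem of~\cite{GORZ12}. This is the only use of the number $\ln 4$: a bound $g\le\ln4$ on that gap gives ratio $\max\{g,4/3\}+\eps$ in Theorem~\ref{thm:add}.

\paragraph{The lower bounds.}
The hard instance of~\cite{CKT23} is a binary tree whose heights double from level to level, as in~\cite{BD97}. It needs $2^{\Omega(1/\eta)}$ leaves to reach the gap $5/3-\eta$. We use Fibonacci heights, for which polynomially many leaves suffice.

\paragraph{Comparison with earlier work.}
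The algorithms of~\cite{CKT23,MRTV25,MRTV26} certify a saving over the terminal spanning tree using single Steiner points, so they cannot pass $5/3$. They already use random Steiner points to dispose of terminals that have many Steiner points nearby. Our balls are those of Thorup and Zwick~\cite{TZ05}, and the choice of cut points is a form of the shifting technique~\cite{Bak94}. Lemma~\ref{lem:stars} is Zelikovsky's argument~\cite{Zel93} with its slack made explicit. Lemma~\ref{lem:lp} runs the multiplicative-weights method~\cite{You01} in a constant number of maximal independent set phases, in the manner of~\cite{NO08}. Section~\ref{sec:lower} hides the tree exactly as in~\cite{CKT23}.

\subsection{Organization}
Section~\ref{sec:prelim} states the results we use. Section~\ref{sec:bands} defines the bands, and Sections~\ref{sec:top}--\ref{sec:fine} treat the three kinds of band. Section~\ref{sec:upper} proves the upper bounds in both theorems, and Section~\ref{sec:lower} proves the lower bounds.

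\section{Preliminaries}\label{sec:prelim}

We assume that $k\ge2$ and that $n$ is large. A \emph{$\sigma$-net} is a maximal set $X\subseteq T$ whose pairwise distances exceed $\sigma$. Every terminal is within distance $\sigma$ of $X$. A tour around the optimal tree shows that $|X|\le\max\{1,2\OPT/\sigma\}$. The greedy construction of $X$ takes $n|X|$ queries and reveals all distances incident to $X$.

We use three published results. The first follows from~\cite{CS09}, since the terminal spanning tree has weight between $\OPT$ and $2\OPT$.

\begin{proposition}[\cite{CS09}]\label{prop:cs}
With $\widetilde O(n)$ queries one can compute a number $\Gamma$ that satisfies $\OPT\le\Gamma\le3\OPT$ with probability at least $0.99$.
\end{proposition}

\begin{proposition}[\cite{Gha22}]\label{prop:mis}
There is a randomized local algorithm for graphs with at most $N$ vertices and maximum degree $d$ that, with probability $1-1/\mathrm{poly}(N)$, behaves as follows. Asked about any vertex, it makes $\mathrm{poly}(d\log N)$ adjacency-list probes and reports whether the vertex belongs to a maximal independent set, which depends only on the graph and the random bits.
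\end{proposition}

For the third, consider a graph with nonnegative weights and terminals, one of which is a root $\rho$. A \emph{directed component} is a tree whose leaves are terminals and whose other vertices are not. One leaf is its \emph{sink} and the others are its \emph{sources}. The \emph{directed component relaxation} assigns nonnegative values to directed components so as to minimize their total weight. For every nonempty set $U$ of terminals with $\rho\notin U$, the components with a source in $U$ and their sink outside $U$ must have total value at least $1$. The optimal Steiner tree costs at most $\ln4$ times the value of this program~\cite{GORZ12}. (The bound is proved there for an equivalent undirected formulation; see~\cite{PV03,CKP10}.) We need the following consequence.

\begin{proposition}\label{prop:gap}
Give values $x_S\ge0$ to trees $S$ containing $\rho$, so that each terminal other than $\rho$ lies in trees of total value at least $1$. Then some tree containing all terminals has weight at most $\ln4\cdot\sum_Sx_Sw(S)$.
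\end{proposition}

\begin{proof}
Prune nonterminal leaves from each $S$, orient it towards $\rho$, and split it at terminals into directed components, each of which receives value $x_S$. Given $U$, fix $v\in U$. In every tree containing $v$, the last terminal of $U$ on the path from $v$ to $\rho$ is a source of a component whose sink is outside $U$. So the values are feasible for the relaxation.
\end{proof}

\section{Cutting the instance into bands}\label{sec:bands}

We say that $X\subseteq T$ is \emph{adapted to $a$} if every terminal is within distance $a/4$ of $X$. Both $T$ itself and any $(a/4)$-net are adapted to $a$.

\begin{definition}[Band]
Let $0<a<b\le\infty$ and let $X$ be adapted to $a$. The graph $G(X,a,b)$ is the complete graph on $V$ with weights $w$, changed in two ways. An edge joining two points of $X$ at distance at most $a$ is \emph{free} and has weight $0$. If $b<\infty$, a new vertex $\rho$ is joined to each point of $X$ by a \emph{link} of weight $b$. Let $\val(X,a,b)$ be the least weight of a tree in this graph that contains $X$, and also $\rho$ if $b<\infty$.
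\end{definition}

\begin{lemma}\label{lem:glue}
Let $\infty=a_{-1}>a_0>\dots>a_J>0$, and let $X_j$ be adapted to $a_j$. Then
\[
 \OPT\le na_J+\sum_{j=0}^J\val(X_j,a_j,a_{j-1}).
\]
\end{lemma}

\begin{proof}
Call an edge set \emph{$a$-joining} if it connects every two terminals at distance at most $a$. There is an $a_J$-joining forest of weight at most $na_J$.

Given an $a_j$-joining set, add the edges of an optimal tree for band $j$, except for its free edges and links. The ends of each free edge are already connected, and every terminal is already connected to $X_j$. So if $j=0$, all terminals are now connected. If $j\ge1$ and the tree has $t$ links, the terminals now lie in at most $t$ components. Fewer than $t$ further edges, each of weight at most $a_{j-1}$, make the set $a_{j-1}$-joining. The links pay for these edges.
\end{proof}

For the opposite direction, fix an optimal Steiner tree $\Upsilon$, and view each edge as a segment whose length is its weight. For a point $z$ of $\Upsilon$, let $\varphi(z)$ be the distance within $\Upsilon$ from $z$ to the nearest terminal. Along an edge $xy$, the function $\varphi$ rises with slope $1$ and then falls with slope $-1$ (either part may be empty). Its maximum on the edge is $(\varphi(x)+\varphi(y)+w(x,y))/2$. Put
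\[
 L_s=\{z:\varphi(z)\le s\},\qquad \ell(s)=\text{length of }L_s,\qquad \beta(s)=\#\{z:\varphi(z)=s\}.
\]
Then $\ell(s)=\int_0^s\beta(t)\,dt$. Call $s$ \emph{regular} if it is neither the value of $\varphi$ at a vertex nor the maximum of $\varphi$ on an edge. All but finitely many $s$ are regular.

For $a>0$ define $m(a)=\ell(a/4)-\ell(a/8)$. By averaging, we can fix a regular $s(a)\in(a/8,a/4)$ with
\begin{equation}\label{eq:beta}
 a\cdot\beta(s(a))\le8\,m(a).
\end{equation}
Write $\lambda(a)=\ell(s(a))$. These quantities appear only in the analysis.

Now let $X$ be adapted to $a$ and put $s=s(a)$. For each vertex $x\in L_s$, choose $\pi(x)\in X$ with $w(x,\pi(x))\le\varphi(x)+a/4$, taking $\pi(x)=x$ if $x\in X$. For the other vertices put $\pi(x)=x$. For an edge $e$ of $\Upsilon$ let
\[
 \len(e)=(\text{length of }e\setminus L_s)+\tfrac a2\cdot\#\{z\in e:\varphi(z)=s\}.
\]
By \eqref{eq:beta}, the second terms add up to at most $4m(a)$ over all edges.

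\begin{lemma}\label{lem:map}
Let $e=xy$ be an edge of $\Upsilon$. If $e\subseteq L_s$, then $\pi(x)\pi(y)$ is a free edge or a loop. Otherwise $w(\pi(x),\pi(y))\le\len(e)$.
\end{lemma}

\begin{proof}
If $e\subseteq L_s$, then $\varphi(x)+\varphi(y)+w(x,y)\le2s$, so $w(\pi(x),\pi(y))\le2s+a/2\le a$.

Otherwise, each end $x\in L_s$ starts a subsegment of $e\cap L_s$ of length $s-\varphi(x)$, which ends at a point where $\varphi=s$. Moving this end to $\pi(x)$ adds at most $\varphi(x)+a/4$. The subsegment and the move together contribute at most $s+a/4\le a/2$.
\end{proof}

\begin{lemma}\label{lem:band}
If $2a\le b<\infty$, then $\val(X,a,b)\le\lambda(b)-\lambda(a)+4m(a)+8m(b)+b$.
\end{lemma}

\begin{proof}
Let $s'=s(b)$, so that $s'>s$. Take the edge $\pi(x)\pi(y)$ for every edge $xy\subseteq L_{s'}$. By Lemma~\ref{lem:map}, these edges have total weight at most $\lambda(b)-\lambda(a)+4m(a)$.

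Every component of $L_{s'}$ contains a terminal $t$, and we add the link at $\pi(t)$ for one such $t$. Now every point of $X$ is connected to $\rho$. There are at most $\beta(s')+1$ components, so by \eqref{eq:beta} the links cost at most $8m(b)+b$.
\end{proof}

\section{The top band}\label{sec:top}

\begin{lemma}\label{lem:stars}
Let $H$ be a tree with nonnegative edge lengths, total length $W$, and a longest path of length $\Lambda$. Suppose its vertices are mapped into $V$ so that the leaves go into $X$ and the ends of each edge go to points whose distance is at most its length. Then the images of the leaves can be connected by edges incident to $X$ of total weight at most $\frac53W-\frac23\Lambda$.
\end{lemma}

\begin{proof}
Root $H$ at a new copy of a leaf that ends a longest path, and attach that leaf to the root by an edge of length $0$. Suppress vertices with one child, and split the others using edges of length $0$, so that every internal vertex has two children.

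For each vertex $x$, let $t(x)$ be a nearest leaf below $x$, chosen equal to $t(c)$ for a child $c$ when $x$ is internal. Let $h(x)$ be its distance from $x$. For an internal $x$ with children $c_1,c_2$, the distances from $x$ to $t(c_1)$ and $t(c_2)$ are $h(x)$ and some $h'(x)\ge h(x)$, in some order. The edges $e_x=t(c_1)t(c_2)$ form a spanning tree on the leaves. Put $A=\sum_xh(x)$. Since $h$ vanishes at the root and at the leaves,
\[
 \sum_x\bigl(h(x)+h'(x)\bigr)=W+A,\qquad\text{and so}\qquad W-A=\sum_x\bigl(h'(x)-h(x)\bigr),
\]
where the sums are over internal vertices. The depth of a leaf is the sum of $h'(x)-h(x)$ over those ancestors $x$ at which its path takes the longer branch. Hence $W-A\ge\Lambda$.

Let $x$ be an internal vertex with parent $p$ and sibling $x'$. The edges $e_x$ and $e_p$ connect the three leaves $t(c_1),t(c_2),t(x')$. The star from $x$ to these leaves is shorter than $e_x$ and $e_p$ together by exactly $h(x)$. The pairs $\{x,p\}$ are the edges of a tree of maximum degree $3$, so they split into three matchings. One matching has total saving at least $A/3$, and we make all of its replacements. The result has length at most $W+\frac23A\le\frac53W-\frac23\Lambda$, and each of its edges is incident to a leaf.
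\end{proof}

\begin{lemma}\label{lem:top}
Let $X$ be adapted to $a$. From the distances incident to $X$ one can compute a number $E\ge\val(X,a,\infty)$ with
\[
 E\le|X|\,D\qquad\text{and}\qquad E\le\tfrac53\bigl(\OPT-\lambda(a)+4m(a)\bigr)-\tfrac1{10}\bigl(D-\lambda(a)\bigr).
\]
\end{lemma}

\begin{proof}
Let $E$ be the least weight of a tree in $G(X,a,\infty)$ that contains $X$ and uses only edges incident to $X$. The first upper bound is clear.

For the second, let $s=s(a)$. Delete from $\Upsilon$ the edges contained in $L_s$, and cut what remains at every vertex of $L_s$. Each piece is a tree whose leaves lie in $L_s$. Give its edges the lengths $\len(e)$ and map its vertices by $\pi$. By Lemma~\ref{lem:map}, we can apply Lemma~\ref{lem:stars} to each piece. The resulting edges, together with the free edges, connect $X$.

The pieces have total length at most $\OPT-\lambda(a)+4m(a)$. The path in $\Upsilon$ between two terminals at distance $D$ has length at least $D-\lambda(a)$ outside $L_s$, and it meets each piece in a path. So the longest paths of the pieces have total length at least $\max\{0,D-\lambda(a)\}$. Two thirds of this is at least $(D-\lambda(a))/10$.
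\end{proof}

\section{Coarse bands: small balls suffice}\label{sec:coarse}

\begin{lemma}\label{lem:coarse}
Let $b<\infty$ and $0<z\le n$, and suppose the distances incident to $X$ are known. With at most $2|X|n^2/z^2$ further queries in expectation, one can compute a number $E$ such that
\[
 \val(X,a,b)\ \le\ E\ \le\ \tfrac43\val(X,a,b)+|Z|\,b,
\]
where $Z$ is a random set of expected size $z$.
\end{lemma}

\begin{proof}
Put each point of $V$ into $Z$ independently with probability $z/n$. For $v\in X$ define
\[
 r(v)=\min\{b,\,w(v,Z)\},\qquad B(v)=\{x\in V:w(v,x)<r(v)\},
\]
and query all pairs inside $B(v)$. If $|B(v)|\ge i$, then $Z$ misses the $i$ points nearest to $v$. So $\Pr[|B(v)|\ge i]\le(1-z/n)^i$ and $\mathbb E|B(v)|^2\le2n^2/z^2$, which gives the query bound.

Let $G'$ consist of the free edges, the edges that lie inside some $B(v)$, and a link of weight $r(v)$ at each $v\in X$. Let $E'$ be the least weight of a tree in $G'$ containing $X$ and $\rho$. We return $E=E'+|Z|b$.

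\smallskip
\emph{The lower bound on $E$.} Replace each link of weight $r(v)<b$ by the edge from $v$ to its nearest point of $Z$. For each point of $Z$ used in this way, add a link of weight $b$ at one of the points $v$ that use it. This gives a solution in $G(X,a,b)$ of weight at most $E$.

\smallskip
\emph{The upper bound on $E$.} Root an optimal tree of $G(X,a,b)$ at $\rho$, and delete its edges that are missing from $G'$. We keep the component of $\rho$, whose links only become cheaper. We discard the components that have no point of $X$. Consider any other component, and prune its branches that contain no point of $X$. Let $x$ be its top vertex, let $xy$ be the deleted edge above it, and let $W$ be its weight plus $w(x,y)$. It suffices to connect its points of $X$ to $\rho$ in $G'$ at cost at most $\frac43W$.

Let $v$ be the first point of $X$ on some downward path from $x$, and let $d(v)$ be the length of that path from $x$ to $v$. This part of the path has no free edge. The points $x$ and $y$ are not both in $B(v)$, so
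\begin{equation}\label{eq:link}
 r(v)\le\max\{w(v,x),w(v,y)\}\le d(v)+w(x,y).
\end{equation}

Using edges of length $0$, we may assume that each vertex outside $X$ has at most two children. Call a vertex \emph{essential} if it is in $X$ or has two children. Let $u$ be the highest essential vertex, and let $e_0$ be the length of the path from $y$ to $u$. If $u\in X$, we keep the subtree at $u$ and add the link at $u$. By \eqref{eq:link} this costs at most $W$.

Otherwise let $c_1,c_2$ be the first essential vertices on the two branches below $u$, at distances $e_1,e_2$ from $u$. Let $W_i$ be the weight of the subtree at $c_i$. Let $h_i$ be the distance from $c_i$ down to the nearest point $v_i$ of $X$, taking $v_i$ to be the first point of $X$ on its path. Then
\[
 W=e_0+e_1+e_2+W_1+W_2\qquad\text{and}\qquad W_i\ge2h_i,
\]
because either $c_i\in X$ or two edge-disjoint paths lead down from $c_i$ to $X$. By \eqref{eq:link}, $r(v_i)\le e_0+e_i+h_i$. We have two options.
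\begin{itemize}
\item Keep the subtree at $u$ and add one link, at $v_1$ or at $v_2$. This costs at most $W+A_1$, where $A_1=\min_i(e_i+h_i)$.
\item Keep the subtrees at $c_1$ and $c_2$ and add both links. This costs at most $W+A_2$, where $A_2=e_0+h_1+h_2$.
\end{itemize}
Since $2A_1+A_2\le e_0+e_1+e_2+2h_1+2h_2\le W$, one of the options costs at most $\frac43W$.
\end{proof}

\section{Fine bands: a local covering program}\label{sec:fine}

\subsection{Solving covering programs locally}

Consider a system of sets $S$ with costs $c(S)$. A \emph{fractional cover} gives values $x_S\ge0$ to the sets so that each element lies in sets of total value at least $1$. A \emph{probe} to an element returns the sets containing it, with their members and costs.

\begin{lemma}\label{lem:lp}
Fix integers $t,W\ge1$ and $\delta\in(0,1/2)$. Suppose there are at most $n$ elements, each lying in between $1$ and $f$ sets, and every set has at most $t$ elements and a cost in $[1,W]$. Let $L$ be the least cost of a fractional cover. With probability $1-O(1/n)$, a randomized local algorithm gives access to a fractional cover $x$ of cost at most $(1+3\delta)L$. It computes any $x_S$ with $(f\log n)^{O(1)}$ probes, and $x_S=O(1)$ for all $S$. The implied constants depend only on $t,W,\delta$.
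\end{lemma}

\begin{proof}
Let $q$ be a large constant and put $\theta_i=2t(1-\delta)^i$. Each element $v$ has a counter $\kappa(v)$, initially $0$. Its weight is $y(v)=(1-\delta)^{\kappa(v)}$ while $\kappa(v)<q$, and $y(v)=0$ once $\kappa(v)=q$. Write $y(S)=\sum_{v\in S}y(v)$.

We run phases $i=1,\dots,q$, each consisting of $tq$ rounds. In phase $i$, a set $S$ is \emph{eligible} if $y(S)\ge\theta_ic(S)$. In each round we choose a maximal family of eligible sets, no two of which share an element of positive weight. We then increment the counter of every element of positive weight in a chosen set.

In every round in which $S$ is eligible, the counter of one of its elements increases. Weights never increase, so no set is eligible at the end of a phase. Let $\Phi_i$ be the total weight after phase $i$. Then $y/\theta_i$ is a feasible dual solution, so $\Phi_i\le\theta_iL$. This also holds for $i=0$.

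A set chosen in phase $i$ lowers the total weight by at least $\delta y(S)\ge\delta\theta_ic(S)$. So the chosen sets, counted with multiplicity, cost at most
\[
 \frac1\delta\sum_{i=1}^q\frac{\Phi_{i-1}-\Phi_i}{\theta_i}
 \ \le\ \frac1\delta\Bigl(\frac{\Phi_0}{\theta_1}+\sum_{i=1}^{q-1}\Phi_i\Bigl(\frac1{\theta_{i+1}}-\frac1{\theta_i}\Bigr)\Bigr)
 \ \le\ \frac{q+1/\delta}{1-\delta}\,L .
\]
At the end, every element has $y(v)<\theta_qW$, and hence $\kappa(v)\ge q-q_0$, where $q_0=\ln(2tW)/\delta$. Let $x_S$ be the number of times $S$ was chosen, divided by $q-q_0$. This is a fractional cover, and its cost is at most $(1+3\delta)L$ when $q$ is large enough.

Each round asks for a maximal independent set in a graph with at most $nf$ vertices and degree at most $tf$. We apply Proposition~\ref{prop:mis}, with fresh random bits in each round. A probe to that graph can be answered from the outcomes of earlier rounds on $f^{O(1)}$ sets. The number of rounds is the constant $tq^2$, so the probe bound follows by induction.
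\end{proof}

\subsection{Estimating a fine band}

\begin{lemma}\label{lem:fine}
For all $\eps\in(0,1)$ and $P\ge2$ there is a constant $C'$ with the following property. Let $a<b\le Pa$, and let $\Delta$ be an integer with $4\ln n\le\Delta\le\sqrt n$. With probability $1-O(1/n)$, an algorithm making $O(n^2\log n/\Delta+n\Delta^{C'})$ queries returns a number $E$ with
\[
 \val(T,a,b)\ \le\ E\ \le\ (\ln4+\eps)\val(T,a,b)+O(bn\log n/\Delta).
\]
\end{lemma}

\begin{proof}
Write $\val=\val(T,a,b)$, and put $\delta=\eps/20$ and $K=\lceil P/\delta\rceil$.

\smallskip
\emph{Grounding.} Put each point into a set $Z$ independently with probability $4\ln n/\Delta$, and query all distances incident to $Z$. This reveals $r(x)=w(x,Z)$ for every $x\in V$. With probability $1-O(1/n)$ we have $|Z|=O(n\log n/\Delta)$, and for every $x$ at most $\Delta$ points $y$ satisfy $w(x,y)<r(x)$. We assume this from now on.

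Call $x$ and $y$ \emph{near} if $w(x,y)<\max\{r(x),r(y)\}$. There are at most $n\Delta$ near pairs. Call a point \emph{heavy} if it is near to more than $\Delta^2$ others. There are at most $2n/\Delta$ heavy points.

A \emph{cluster} is a connected component of the free edges on $T$. A \emph{node} is a cluster or a nonterminal point. A node is \emph{grounded} if it contains a point of $Z$, a heavy point, or more than $\Delta$ points. There are at most $\nu=|Z|+3n/\Delta$ grounded nodes.

Obtain $\widetilde G$ from $G(T,a,b)$ by contracting each cluster and merging all grounded nodes into $\rho$. Call the remaining clusters \emph{elements}, and let $N$ be their number. Let $\widetilde\val$ be the least weight of a tree in $\widetilde G$ containing $\rho$ and all elements. Then
\begin{equation}\label{eq:ground}
 \widetilde\val\le\val\le\widetilde\val+\nu b,\qquad Na\le2\val .
\end{equation}
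The first inequality holds because contraction does not increase the optimum. For the second, undo the merging. Every component that contains a cluster but not $\rho$ contains a grounded node, and we add one link to it. For the third, walk around an optimal tree of $G(T,a,b)$. The walk has length $2\val$, and it takes length at least $a$ to get from a cluster to another cluster or to $\rho$.

\smallskip
\emph{Patches.} An edge of $\widetilde G$ is \emph{short} if it is a link, joins a near pair, or joins a point to a fixed nearest point of $Z$. Every node other than $\rho$ has at most $\Delta(\Delta^2+2)$ short edges. A \emph{patch} is a tree of short edges that has $\rho$ as a leaf, has at most $4K$ other nodes, contains an element, and has weight at most $2Kb$. A single link is a patch. Each element lies in at most $f=\Delta^{O(K)}$ patches.

We claim that the elements can be covered by patches of total weight at most $\widetilde\val+bN/K$. Root an optimal tree of $\widetilde G$ at $\rho$. As long as it contains at least $K$ elements, take a lowest node $u$ with at least $K$ elements strictly below it. Each child subtree of $u$ has at most $K$ elements, so some of these subtrees together have between $K$ and $2K-1$ elements. Detach them, with their edges to a copy of $u$. Unless $u=\rho$, add one link to the detached tree. In the end we have added at most $N/K$ links, and we have trees that each contain $\rho$ and at most $2K$ elements.

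In each tree, delete nonterminal leaves and shortcut nonterminal nodes of degree $2$. At most $2K$ nonterminal nodes remain. Next, suppose an edge $xy$ is not short, where $x$ is its end farther from $\rho$. Then $w(x,y)\ge r(x)$, so we can replace it by the short edge from $x$ to $Z$, which ends at $\rho$. After all such replacements, split the trees at $\rho$ and discard the parts that contain no element. Replace any part heavier than $2Kb$ by the links of its elements. No step increases the weight, and the claim follows.

\smallskip
\emph{The covering program.} Put $\mu=\delta a$. View each patch $S$ as the set of its elements, with cost $c(S)=\lfloor w(S)/\mu\rfloor+1\le2KP/\delta+1$. Let $L$ be the least cost of a fractional cover. Proposition~\ref{prop:gap} gives $\widetilde\val\le\ln4\cdot\mu L$. A minimal subcover of the cover just constructed has at most $N$ patches. So by \eqref{eq:ground},
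\[
 \mu L\ \le\ \widetilde\val+bN/K+\mu N\ \le\ (1+4\delta)\val .
\]

\smallskip
\emph{Estimating its value.} Given a point, we can list its node and that node's short edges, or discover that the node is grounded, with $O(n\Delta)$ queries. To do so, search along free edges, query all distances from each point found, and stop if $\Delta+1$ points are found. Since $r$ is known everywhere, these queries reveal all near pairs of the points found. Hence a probe to the set system costs $n\Delta^{O(K)}$ queries.

Let $x$ be the fractional cover of Lemma~\ref{lem:lp}. Divide the cost $x_Sc(S)$ of each patch equally among its elements, and divide each element's share equally among its points. Every point of $V$ receives an amount between $0$ and $O(f)$, which we can compute with $n\Delta^{O(1)}$ queries. By Hoeffding's inequality, $O(f^2\Delta^2\log n)$ uniformly random points give an estimate $\widehat L$ within $n/\Delta$ of the cost of $x$, with probability $1-O(1/n)$. We return
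\[
 E=\ln4\cdot\mu\,(\widehat L+n/\Delta)+\nu b .
\]
Then $E\ge\widetilde\val+\nu b\ge\val$. Also $E\le\ln4\cdot(1+3\delta)(1+4\delta)\val+O(bn\log n/\Delta)$, and the leading factor is at most $\ln4+\eps$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

Both upper bounds come from one algorithm.

\begin{proposition}\label{prop:main}
For every $\eps\in(0,1/10]$ there are constants $C\ge1$ and $\gamma>0$ with the following property. Let $\zeta\in(0,1/2]$ and $M\ge1$ satisfy $\zeta^{-C}M\le n^\gamma$. An algorithm making $O_\eps(n^2/(\zeta^2M))$ queries returns, with probability at least $9/10$, a number $\widehat C\ge\OPT$ such that
\begin{align}
 \widehat C&\le(\ln4+\eps+C\zeta)\,\OPT+\zeta^{-C}MD,\label{eq:A}\\
 \widehat C&\le(\tfrac53+C\zeta)\,\OPT-\tfrac1{10}D.\label{eq:B}
\end{align}
\end{proposition}

\begin{proof}
Put $p=\lceil100/\eps\rceil$ and $P=2^p$. Let $C'$ be the constant of Lemma~\ref{lem:fine} for $\eps/2$ and $P$. Choose $\gamma\le1/10$ with $3\gamma C'\le1/2$, and put $\Delta=\lceil n^{3\gamma}\rceil$. Implied constants in this proof depend only on $\eps$, and $C$ is taken large enough to dominate them.

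\smallskip
\emph{The algorithm.} Compute $\Gamma$ by Proposition~\ref{prop:cs}. Let
\[
 i_0=\lceil\log_2(M/\zeta)\rceil,\qquad q=\lceil\ln(1/\zeta)/\ln(1+1/p)\rceil .
\]
A \emph{candidate} is a pair $(i,o)$ with $i_0\le i\le i_0+q$ and $1\le o\le p$. It defines the thresholds
\[
 a_0=\Gamma2^{-i},\qquad a_j=a_0\,2^{-o-(j-1)p}\quad(1\le j\le J),
\]
where $J$ is the first index with $a_J\le\Gamma/n^2$. Write $h_j=\Gamma/a_j$. Then $2\le h_j/h_{j-1}\le P$, and $M/\zeta\le h_0\le\zeta^{-C}M/8$. An $(a_j/4)$-net has at most $8h_j$ points. For each candidate we compute numbers $E_0,\dots,E_J$.
\begin{itemize}
\item For $j=0$, let $X_0$ be an $(a_0/4)$-net and use Lemma~\ref{lem:top}.
\item If $j\ge1$ and $h_{j-1}<n^{1-\gamma}$, the band is \emph{coarse}. Let $X_j$ be an $(a_j/4)$-net, and use Lemma~\ref{lem:coarse} for $(X_j,a_j,a_{j-1})$ with $z_j=\zeta h_{j-1}^{2/3}h_0^{1/3}$. Denote its random set by $Z_j$.
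\item Otherwise the band is \emph{fine}. Let $X_j=T$ and use Lemma~\ref{lem:fine} for $(a_j,a_{j-1})$.
\end{itemize}
We return the minimum of $na_J+\sum_jE_j$ over all candidates. There are $O(\log^2n)$ calls to Lemma~\ref{lem:fine}, so all of them succeed with probability $1-o(1)$. In that case $\widehat C\ge\OPT$ by Lemma~\ref{lem:glue}.

\smallskip
\emph{Queries.} For one candidate, the nets cost $O(n^{2-\gamma})$ queries, and so do the fine bands. The coarse bands cost, in expectation,
\[
 \sum_jO\Bigl(\frac{h_jn^2}{z_j^2}\Bigr)=\sum_jO\Bigl(\frac{n^2}{\zeta^2h_{j-1}^{1/3}h_0^{2/3}}\Bigr)=O\Bigl(\frac{n^2}{\zeta^2h_0}\Bigr)=O\Bigl(\frac{n^2}{\zeta M}\Bigr).
\]
There are $O(1/\zeta)$ candidates, and $n^{2-\gamma}\le n^2/M$. So the expected total is $O(n^2/(\zeta^2M))$. We abort if the count exceeds $100$ times this bound, which adds at most $0.01$ to the failure probability.

\smallskip
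\emph{A good candidate.} Some choice of $i$ satisfies
\[
 m(a_0)\le\ell(a_0/8)/p+\zeta\OPT .
\]
Indeed, if the first $q$ choices fail, then each has $\ell(a_0/4)>(1+1/p)\ell(a_0/8)$. The last choice then has $m(a_0)\le\ell(a_0/4)\le(1+1/p)^{-q}\OPT\le\zeta\OPT$.

Fix this $i$. As $o$ varies, each threshold $a_0/2,a_0/4,\dots$ is used at most once, and the values of $m$ at these thresholds sum to at most $\ell(a_0/8)$. So some $o$ has $\sum_{j\ge1}m(a_j)\le\ell(a_0/8)/p$.

Fix this $o$ too, and write $\lambda=\lambda(a_0)$, so that $\ell(a_0/8)\le\lambda\le\OPT$. Summing Lemma~\ref{lem:band} over the bands, and using $a_0\le\zeta\Gamma$, gives
\[
 \sum_{j=1}^J\val(X_j,a_j,a_{j-1})\ \le\ \lambda+12\sum_{j=0}^Jm(a_j)+2a_0\ \le\ \Bigl(1+\frac{24}p\Bigr)\lambda+O(\zeta)\OPT .
\]

\smallskip
\emph{Accuracy.} The additive terms $|Z_j|a_{j-1}$ of the coarse bands have total expectation
\[
 \sum_jz_ja_{j-1}=\zeta\Gamma\sum_j(h_0/h_{j-1})^{1/3}=O(\zeta\Gamma).
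\]
By Markov's inequality their sum is $O(\zeta\Gamma)$ with probability $0.99$. A fine band has $a_{j-1}\le\Gamma n^{\gamma-1}$, and the thresholds decrease geometrically. So the additive terms of the fine bands total $O(\Gamma n^{-2\gamma}\log n)$, which is $O(\zeta\Gamma)$ because $\zeta\ge n^{-\gamma}$. Likewise $na_J\le\Gamma/n\le\zeta\Gamma$.

Every band with $j\ge1$ has multiplicative error at most $\ln4+\eps/2$, since $4/3<\ln4$. Also $(\ln4+\eps/2)(1+24/p)\le\ln4+\eps$. Therefore
\[
 \widehat C\le E_0+(\ln4+\eps)\lambda+O(\zeta)\OPT .
\]
The first bound of Lemma~\ref{lem:top} gives $E_0\le8h_0D\le\zeta^{-C}MD$, which proves \eqref{eq:A}. Its second bound gives
\[
 \widehat C\le\tfrac53\OPT-\tfrac1{10}D+\Bigl(\ln4+\eps+\frac1{10}+\frac{20}{3p}-\frac53\Bigr)\lambda+O(\zeta)\OPT .
\]
The coefficient of $\lambda$ is less than $1.39+0.1+0.1+0.01-1.66<0$, which proves \eqref{eq:B}. The total failure probability is at most $0.03+o(1)$.
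\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:add}]
We may assume $\eps\le1/5$. Apply Proposition~\ref{prop:main} with $\eps/2$ in place of $\eps$, with $\zeta=\eps/(2C)$, and with $\zeta^CM$ in place of $M$. Then \eqref{eq:A} is the required bound. If $\zeta^CM<1$, then $M=O_\eps(1)$ and we can query every distance instead.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mult}]
Take $C$ and $\gamma$ from Proposition~\ref{prop:main} for $\eps=1/10$. Put $C_1=(100C)^C$ and $M=1/(200C_1\eta)$. If $M<1$, then $\eta=\Omega(1)$ and we query every distance. Otherwise we run the proposition twice and return the smaller answer.

The first run uses $\zeta=1/(100C)$ and $M$. By \eqref{eq:A} its answer is at most $1.5\,\OPT+C_1MD$. If $\OPT\ge10C_1MD$, this is at most $1.6\,\OPT\le(5/3-\eta)\OPT$.

The second run uses $\zeta=\eta/C$, and $M/\zeta^2$ in place of $M$. If $\OPT<10C_1MD$, then $D/10>2\eta\OPT$. So by \eqref{eq:B} its answer is at most $(5/3-\eta)\OPT$.

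Each run makes $O(n^2/M)=O(\eta n^2)$ queries. In both runs, the quantity that must be at most $n^\gamma$ is bounded by a fixed polynomial in $1/\eta$. The condition therefore holds for $\eta\ge n^{-c}$ if $c$ is small enough. Both runs succeed with probability at least $4/5$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

\subsection{The Fibonacci tree}

Let $F_0=F_1=1$ and $F_{j+1}=F_j+F_{j-1}$. Take a complete binary tree of depth $d$, with its leaves at level $0$ and its root at level $d$. Give the leaves height $0$, and give each node at level $j\ge1$ height $F_j$. The length of an edge is the difference between the heights of its ends. The total length of the tree is
\[
 \Theta_{\mathsf y}=F_d+\sum_{j=1}^d2^{d-j}F_j .
\]
For two leaves whose lowest common ancestor is at level $j$, define $u(v,v')=F_{j+1}$. This is at most their tree distance $2F_j$. By Kruskal's algorithm, a minimum spanning tree of the leaves under $u$ has weight
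\[
 \Theta_{\mathsf n}=\sum_{j=1}^d2^{d-j}F_{j+1}.
\]
The generating function $\sum_{j\ge0}F_jx^j=1/(1-x-x^2)$ gives $\sum_{j\ge1}2^{-j}F_j=3$ and $\sum_{j\ge1}2^{-j}F_{j+1}=5$. Since $F_j=O(2^{0.7j})$, we get
\begin{equation}\label{eq:ratio}
 \Theta_{\mathsf n}/\Theta_{\mathsf y}\ge\tfrac53-O(2^{-0.3d}).
\end{equation}

\begin{lemma}\label{lem:fib}
Let $x$ be a node at level $j\ge1$, and let $S$ be a nonempty set of leaves. Then $S$ has a spanning tree whose weight under $u$ is at most the sum of the tree distances from $x$ to the members of $S$.
\end{lemma}

\begin{proof}
Call the distance from $x$ to a leaf that leaf's \emph{budget}. Divide $S$ into groups. Two groups consist of the members below the two children of $x$, and their budget is $F_j$. For each $i>j$, group $i$ consists of the members whose lowest common ancestor with $x$ is at level $i$, and their budget is $2F_i-F_j\ge F_i$.

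Choose a representative in each nonempty group, and join the other members of the group to it. Such an edge has weight at most $F_j$ in the first two groups and at most $F_i$ in group $i$, so the member's budget pays for it.

Order the representatives with those below $x$ first, followed by the rest in increasing order of $i$. Join each of them to the first one. A second representative below $x$ pays $F_{j+1}$ and exceeds its budget by $F_{j-1}$. The representative of group $i$ pays $F_{i+1}$ and exceeds its budget by
\[
 F_{i+1}-2F_i+F_j=F_j-F_{i-2}.
\]
This equals $F_j-F_{j-1}$ for $i=j+1$, and it is at most $0$ for larger $i$. The total excess is therefore at most $F_j$, and the unused budget of the first representative covers it.
\end{proof}

\subsection{Hiding the tree}

\begin{lemma}\label{lem:hide}
Let $g\ge1$ be an integer and let $n\ge4g2^d$. There are an $n$-point \no{} instance with $\OPT\ge g\Theta_{\mathsf n}$ and a distribution of \yes{} instances with $\OPT\le g\Theta_{\mathsf y}$, all having $D\le4F_d$. Any algorithm that tells them apart with probability at least $2/3$ makes $\Omega(n^2/(g2^d)^2)$ queries.
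\end{lemma}

\begin{proof}
Take $g$ Fibonacci trees that share one leaf and are otherwise disjoint. The leaves are the terminals. Distribute the remaining points as evenly as possible among the internal nodes, and call them \emph{copies} of those nodes. Each internal node gets at least $n/(2g2^d)$ copies.

Within each tree, join every leaf to every other leaf and to every copy, by an edge whose weight is the corresponding tree distance. The \no{} instance is the shortest-path metric of this graph. For a \yes{} instance, choose one \emph{special} copy of each internal node, uniformly and independently. Add the tree edges between special copies, and again take shortest paths. In both cases $D\le4F_d$.

A \yes{} instance contains the $g$ trees, so $\OPT\le g\Theta_{\mathsf y}$. The \no{} graph has no edge between Steiner points. So an optimal Steiner tree in it consists of stars and of edges between terminals. The shared leaf separates the trees, so each of the $g$ trees is connected by its own stars and edges. By Lemma~\ref{lem:fib}, each such part costs at least $\Theta_{\mathsf n}$.

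In both graphs, every path is at least as long as the tree distance between its ends. A leaf is at exactly its tree distance from every point, so distances from leaves agree in the two metrics. A path from a copy that is not special starts with an edge to a leaf, so distances from such copies agree as well. The metrics therefore differ only on pairs of special copies.

Fix the random bits of an algorithm that makes $Q$ queries, and run it on the \no{} instance. Each queried pair consists of two special copies with probability at most $(2g2^d/n)^2$. If no queried pair does, the run on the \yes{} instance is identical. The two outputs must differ with probability at least $1/3$, so $Q(2g2^d/n)^2\ge1/3$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:add} and~\ref{thm:mult}]
For Theorem~\ref{thm:mult}, use \eqref{eq:ratio} to choose $d$ with $\Theta_{\mathsf n}>(5/3-\eta)\Theta_{\mathsf y}$ and $2^d=O(\eta^{-10/3})$. Take $g=1$. If $c\le1/4$ and $n$ is large, then $n\ge4\cdot2^d$. An estimate within ratio $5/3-\eta$ tells the instances of Lemma~\ref{lem:hide} apart, so it needs $\Omega(\eta^{20/3}n^2)=\Omega(\eta^7n^2)$ queries.

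For Theorem~\ref{thm:add}, fix $d=d(\alpha)$ with $\Theta_{\mathsf n}>\alpha\Theta_{\mathsf y}$. Choose $g=O_\alpha(M)$ with $g(\Theta_{\mathsf n}-\alpha\Theta_{\mathsf y})>4F_dM$. Every acceptable answer on a \yes{} instance is then less than $g\Theta_{\mathsf n}$, and every acceptable answer on the \no{} instance is at least $g\Theta_{\mathsf n}$. Lemma~\ref{lem:hide} gives $\Omega_\alpha(n^2/M^2)$ queries.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system. It has not been independently verified.

\end{document}
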